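\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}
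\newcommand{\Gr}{\on{Gr}}
\newcommand{\PD}{\on{PD}}
\newcommand{\ch}{\on{ch}}
\newcommand{\rk}{\on{rk}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Web}{\on{Web}}
\newcommand{\GFuk}{\on{Fuk}^{\#}}
\newcommand{\Mfr}{M^{\on{fr}}}

\begin{document}

\title{Floer field theory for webs in three-dimensional bordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Floer field theory of Wehrheim and Woodward from tangles in a cylinder to tangles and $\mathfrak{sl}_r$ webs in arbitrary connected bordisms, for every rank $r$. We also determine the shift in disk invariant that occurs in the theory. It is a signed count of subbundles of a generic stable parabolic bundle; it vanishes in genus at least two and is given by quantum Schubert calculus in genus zero. As an application we compare the spectra of quantum multiplication by the first Chern class on different moduli spaces.
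\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we associate functors between Fukaya categories of moduli spaces of flat bundles to three-dimensional bordisms containing tangles or trivalent graphs. Wehrheim and Woodward \cite[Theorem 1.1]{ww:tangles} constructed such functors for tangles in the product of an interval with a fixed surface. Their theory assigns to a marked surface $X$ the generalized Fukaya category
\[ \GFuk(M(X), w + \delta(X)) \]
of a moduli space $M(X)$ of flat $SU(r)$-bundles with fixed holonomies. The second argument is the disk invariant of the objects, that is, their count of disks of Maslov index two. The function $\delta$ compensates for the disk invariants of the Lagrangian correspondences associated to cups and caps.

Two questions are left open there. The first is whether tangles and non-trivial bordisms can be allowed at the same time; this is suggested, without proof, at the end of \cite[Section 3]{ww:tangles}. The second is the value of $\delta$, without which one does not know which Fukaya categories the functors relate. The function is obtained from an existence argument, and one of its differences is recorded in \cite[Remark 5.2]{ww:tangles}: the cup from three to five markings on the sphere has disk invariant $-4$ for $r=2$. We answer both questions, for all $r \ge 2$. The first answer is used for the second: once the genus may change, the disk invariant of a cup can be compared with that of a cup in large genus, which vanishes for reasons of degree.

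To state the results, let a {\em marked surface} $X$ be a closed, connected, oriented surface of genus $g$ with distinct points $x_1,\ldots,x_n$ carrying {\em indices} $m_i \in \{1,\ldots,r-1\}$. We always assume that $X$ is {\em admissible}, in the sense that
\[ D = D(X) := m_1 + \ldots + m_n \]
is coprime to $r$. The index $m$ stands for the label $\omega_m/2$ of \cite{ww:tangles}. Let $\Web(r)$ be the category whose objects are marked surfaces of any genus, and whose morphisms are connected oriented bordisms containing a labelled trivalent graph, with labels conserved modulo $r$ at the vertices (Definition \ref{def:web}). Tangles are the graphs without trivalent vertices.

\begin{theorem} \label{thm:main} {\rm (Floer field theory for webs in bordisms)}
Let $r \ge 2$ and $w \in \Z$. There is a functor from $\Web(r)$ to the category of small $A_\infty$ categories and homotopy classes of $A_\infty$ functors up to grading shift, which assigns to $X$ the category $\GFuk(M(X),w+\delta(X))$ and to an elementary bordism the functor of its Lagrangian correspondence. Here $\delta$ is the function given in Theorem \ref{thm:delta}.
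\end{theorem}

The grading shift reflects the choice of orientation of the correspondences, and is present already for bordisms without tangles \cite{ww:coprime}.

The formula for $\delta$ uses the following notation. There are unique integers $r_1, D_1$ with
\begin{equation} \label{eq:farey} 0 < r_1 < r, \quad r_1 D - r D_1 = 1 . \end{equation}
Let $r_2 = r - r_1$. A {\em type} is a tuple of integers $a = (a_1,\ldots,a_n)$ such that, with $a_i' := m_i - a_i$,
\[ 0 \le a_i \le r_1, \quad 0 \le a_i' \le r_2, \quad k(a) := \tfrac12 \bigl( \textstyle\sum_i a_i - D_1 \bigr) \in \Z . \]
Its {\em sign} is
\[ s_g(a) = (-1)^{\sum_i a_i a_i' + (g + \lfloor D/r \rfloor) r_1 r_2} . \]

\begin{theorem} \label{thm:delta} {\rm (Formula for the disk invariants)}
Set $\delta(X) = 0$ if $M(X)$ is empty, and otherwise define $\delta(X)$ as follows.
\begin{enumerate}
\item If $g \ge 2$, or if $g = 1$ and $n \ge 2$, then $\delta(X) = 0$.
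\item If $g = n = 1$, then $\delta(X)$ is $(-1)^r r$ for $m_1 = 1$, is $r$ for $m_1 = r-1$, and is zero otherwise.
\item If $g = 0$, then
\[ \delta(X) = - \sum_a s_0(a) N(a) , \]
where $N(a)$ is the coefficient of $q^{k(a)} [\on{pt}]$ in the small quantum product $\sigma^{1} * \ldots * \sigma^{n}$ on $\Gr(r_1,\C^r)$, and $\sigma^{i}$ is the Schubert class of the rectangle with $a_i$ rows of length $r_2 - a_i'$. This sum vanishes for $n \ge 2r$.
\end{enumerate}
Then for every elementary bordism from $X_-$ to $X_+$, the associated Lagrangian correspondence is empty or has disk invariant $\delta(X_+) - \delta(X_-)$.
\end{theorem}

For example, if $r=2$ then $\delta = 4$ for the sphere with three markings, $\delta = 2$ for the torus with one marking, and $\delta = 0$ in every other case. The signs depend on a choice of background classes. Ours are chosen to accommodate all vertices. For tangles both theorems also hold with the classes of \cite{ww:tangles}, after an explicit change of the signs $s_g(a)$; see Remark \ref{rem:compare}.

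\begin{remark} {\rm (Related work)}
The Floer theory that we use is that of Ma'u-Wehrheim-Woodward \cite{mww}, in the form given in \cite[Section 4]{ww:tangles}; we quote it and prove no new analytic results. The strategy of combining it with Cerf theory is due to Wehrheim and Woodward. They treat bordisms without tangles in \cite{ww:coprime}, and graphs in cylinders with labels $1$ and $2$ in \cite[Section 6]{ww:tangles}. For $r=2$, Horton \cite{horton} treats bordisms with three trivial strands, and White \cite{white} defines Floer groups of links in closed three-manifolds using Heegaard diagrams. Daemi-Scaduto \cite{ds} associate immersed Lagrangians to $SU(2)$ tangles and webs, and prove faithfulness of the mapping class group action. The value $-4$ mentioned above is a computation of Woodward \cite{wo:tlag}, by tropical methods. The graphs we allow are those of Murakami-Ohtsuki-Yamada \cite{moy} with labels read modulo $r$; for their relation to configurations of orthogonal subspaces see Lobb-Zentner \cite{lz}.

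Our computation of $\delta$ adapts several ideas from the study of bundles on curves. These are Sun's degree formula for rational curves in the moduli space \cite{sun}, Mu\~noz's computation of the first quantum correction from spaces of extensions \cite{munoz}, Thaddeus' description of the class of a handle \cite{thaddeus}, and the relation between parabolic subbundles and quantum Schubert calculus found by Agnihotri-Woodward \cite{aw} and Belkale \cite{belkale}.
\end{remark}

The paper is organized as follows. Section \ref{sec:webs} develops Cerf theory for webs in bordisms and states the results needed from Floer theory. In Section \ref{sec:flat} we construct the correspondences and check the Cerf moves, by an argument that treats all moves at once. In Section \ref{sec:disk} we classify the spheres of Chern number one in the moduli spaces and prove Theorem \ref{thm:delta}. Section \ref{sec:fft} contains the proof of Theorem \ref{thm:main}, invariants of webs in closed three-manifolds, and the application to quantum cohomology.

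\section{Field theory for webs} \label{sec:webs}

\subsection{The web category}

\begin{definition} \label{def:web}
\begin{enumerate}
\item {\rm (Webs)} A {\em web} in a compact oriented three-manifold $Y$ is an embedded compact graph $\Gamma$ with smooth edges, possibly with circle components. It meets $\partial Y$ transversally in its univalent vertices. All other vertices are trivalent, with three distinct tangent rays. Each edge has an orientation and a label $j \in \{1,\ldots,r-1\}$, up to the operation of reversing the orientation and replacing $j$ by $r-j$. A transverse intersection of the edge with an oriented surface has {\em index} $j$ if it is positive and $r-j$ if it is negative. We require that the three indices on a small sphere around a trivalent vertex sum to a multiple of $r$.
\item {\rm (Web category)} The objects of $\Web(r)$ are marked surfaces. A morphism from $X_-$ to $X_+$ is a compact connected oriented bordism $Y$ with a web $\Gamma$ inducing the given markings and indices, up to diffeomorphism and isotopy of webs relative to the boundary. Composition is gluing.
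\end{enumerate}
\end{definition}

We usually write $Y$ for $(Y,\Gamma)$. By the vertex condition, $D$ modulo $r$ is the same on all surfaces in $Y$ that are homologous to $X_-$ and transverse to $\Gamma$.

\subsection{Cerf theory for webs}

\begin{definition}
\begin{enumerate}
\item {\rm (Morse data)} A {\em Morse datum} on $(Y,\Gamma)$ is a Morse function $f: Y \to [0,1]$ with $f^{-1}(0) = X_-$ and $f^{-1}(1) = X_+$, with the following properties. Its level sets are connected. Its critical points have index one or two and lie outside $\Gamma \cup \partial Y$. Its restriction to each closed edge is Morse, with no critical points at the ends. Finally, $f$ is injective on the set of {\em events}, which consists of the critical points of $f$, the critical points on edges, and the trivalent vertices.
\item {\rm (Directions)} An event is {\em contracting} if it is a critical point of index two, a maximum on an edge, or a vertex with at least two edges below it. The other events are {\em expanding}.
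\item {\rm (Cerf decompositions)} A bordism with a Morse datum having at most one event is {\em elementary}. It is called contracting or expanding according to its event; a bordism without events counts as both. A {\em Cerf decomposition} is a decomposition into elementary bordisms along level sets of a Morse datum.
\end{enumerate}
\end{definition}

We use the following result of Gay and Kirby \cite[Theorems 1.3 and 1.4]{gk}. A connected three-dimensional bordism between non-empty connected surfaces admits a Morse function with connected level sets and no interior local extrema. Any two such functions are joined by a generic homotopy through functions with connected level sets and no interior local extrema.

\begin{theorem} \label{thm:cerf} {\rm (Cerf theory for webs in bordisms)}
Every morphism of $\Web(r)$ has a Cerf decomposition. Any two are related, up to compatible homeomorphisms of the pieces that are smooth on their boundaries, by finitely many of the following moves and their inverses.
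\begin{enumerate}
\item {\rm (Cancellation)} Consecutive pieces $Y_1,Y_2$ are replaced by one elementary piece homeomorphic to $Y_1 \cup Y_2$.
\item {\rm (Reversal)} Consecutive pieces $Y_1,Y_2$ are replaced by elementary pieces $Y_1',Y_2'$ with homeomorphic union, such that $Y_1'$ has the direction of $Y_2$ and $Y_2'$ has the direction of $Y_1$.
\end{enumerate}
The homeomorphisms in the moves preserve the labelled webs and are the identity on the boundary.
\end{theorem}

\begin{proof}
The idea is to choose the functions first and to perturb only the web, so that the level sets stay connected. Let $\iota_s: \Gamma \to Y$, $s \in [0,1]$, be an isotopy of webs, and let $f_0,f_1$ be Morse data for $\iota_0,\iota_1$. Join them by a homotopy $f_s$ as above. The critical points of the functions $f_s$ form a compact one-manifold in the four-manifold $[0,1] \times Y$, and the trace of the isotopy has dimension two. After a small perturbation of $\iota_s$, fixed at $s=0,1$ and near $\partial Y$, the two sets are disjoint.

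There is then a family of vector fields $\xi_s$ near $\iota_s(\Gamma)$ with $\xi_s f_s = 1$. Let $h_s$ be a small family of functions on $\Gamma$, smooth on each closed edge and zero near $\partial Y$. Flowing $\iota_s(y)$ along $\xi_s$ for time $h_s(y)$ gives a new isotopy of webs, and replaces $f_s \circ \iota_s$ by $f_s \circ \iota_s + h_s$. By jet transversality on the closed edges we may therefore assume that $f_s$ is a Morse datum for $\iota_s$ for all but finitely many $s$, and that at each exceptional time exactly one of the following occurs, transversally:
\begin{enumerate}
\item[(i)] a birth or death of two critical points of $f_s$;
\item[(ii)] a birth or death of two critical points in the interior of an edge;
\item[(iii)] a non-degenerate critical point enters or leaves an edge through a trivalent vertex;
\item[(iv)] the values of two events cross.
\end{enumerate}
In particular no further event lies on the level concerned. The same argument without the parameter proves that Morse data exist after an isotopy.

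Between exceptional times the cutting levels can be chosen to vary smoothly, and the pieces form locally trivial families. Different choices of cutting levels are related by cancellations in which one piece has no event. At an exceptional time $s_0$ with exceptional level $c$, choose $\epsilon$ so that $f_{s_0}^{-1}[c-\epsilon,c+\epsilon]$ contains no other events. For $s$ near $s_0$ the slabs $f_s^{-1}[c-\epsilon,c+\epsilon]$ form a trivial family of manifolds, containing an isotopy of webs. In cases (i)--(iii) the slab has two events on one side of $s_0$ and at most one on the other, which gives a cancellation. In case (iv) the two events are exchanged. Each keeps its direction, since the direction depends only on the germ of the function and the web at the event. This gives a reversal.
\end{proof}

\subsection{Functors for Lagrangian correspondences}

We consider compact connected monotone symplectic manifolds $M$ with a common monotonicity constant, each with a background class $b \in H^2(M;\Z_2)$. A {\em correspondence} from $(M_0,b_0)$ to $(M_1,b_1)$ is a compact, connected, simply connected Lagrangian $L \subset M_0^- \times M_1$ such that
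\begin{equation} \label{eq:relspin} w_2(TL) = \bigl( b_0 + w_2(TM_0) + b_1 \bigr)|_L . \end{equation}
Such an $L$ is monotone, has two orientations, and has a unique relative spin structure with the background class on the right of \eqref{eq:relspin}. Its disk invariant $w(L) \in \Z$ is the signed number of disks of Maslov index two through a generic point. A composition $L_{01} \circ L_{12}$ is {\em embedded} if the fiber product $L_{01} \times_{M_1} L_{12}$ is transverse and embeds into $M_0^- \times M_2$. The objects of the $\Z_2$-graded category $\GFuk(M,w)$ are sequences of oriented correspondences from a point to $M$ with total disk invariant $w$.

\begin{theorem} \label{thm:input} {\rm (Categorification, \cite[Theorems 1.1 and 1.2]{mww}, \cite[Section 4]{ww:tangles})}
\begin{enumerate}
\item An oriented correspondence $L$ defines, up to homotopy, an $A_\infty$ functor $\Phi(L): \GFuk(M_0,w) \to \GFuk(M_1,w+w(L))$. The diagonal defines the identity.
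\item If $L_{02} = L_{01} \circ L_{12}$ is embedded and is again a correspondence, then $w(L_{02}) = w(L_{01}) + w(L_{12})$. With the induced orientation, $\Phi(L_{02})$ is homotopic to the composite of $\Phi(L_{01})$ and $\Phi(L_{12})$.
\item Graphs of symplectomorphisms have disk invariant zero, and transposition reverses the sign of the disk invariant.
\item A cyclic sequence of correspondences with total disk invariant zero has a quilted Floer cohomology, which is unchanged by compositions as in {\rm (2)}.
\end{enumerate}
\end{theorem}

Reversing the orientation of $L$ shifts $\Phi(L)$. Since some of our moduli spaces are empty, we also allow empty manifolds and empty correspondences, and an empty correspondence may be assigned any disk invariant. A sequence containing an empty correspondence, or two consecutive ones with empty composition, has vanishing Floer cohomology with every object. It is thus a zero object, and the corresponding functors are zero.

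\section{Flat bundles on complements of webs} \label{sec:flat}

\subsection{Moduli spaces via holonomy}

Let $G = SU(r)$ with Lie algebra $\g$, and let $\zeta = e^{-\pi i/r}$. For $0 \le m < r$ consider the conjugacy class
\[ \cC_m = \{ \zeta^m (1 - 2P_U) \mid U \in \Gr(m,\C^r) \} \subset G , \]
where $P_U$ is the orthogonal projection onto $U$. For $m > 0$, inversion maps $\cC_m$ to $\cC_{r-m}$ and replaces $U$ by $U^\perp$. For a marked surface $X$ let
\begin{gather*} \Mfr(X) = G^{2g} \times \prod_i \cC_{m_i}, \quad \mu = \prod_j [A_j,B_j] \prod_i g_i : \Mfr(X) \to G , \\ M(X) = \mu^{-1}(1)/G . \end{gather*}
If a point of $\mu^{-1}(1)$ preserves a subspace of dimension $k$, then taking determinants on the subspace gives $\zeta^{kD} = \pm 1$, so that $r$ divides $k$. Thus all these representations are irreducible, and $1$ is a regular value of $\mu$. If non-empty, $M(X)$ is a compact, connected, simply connected symplectic manifold, monotone with constant $1/2r$; see \cite[Section 3]{ww:tangles} and \cite[Theorem 4.2]{mw:can}.

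For a bordism $(Y,\Gamma)$ let $M(Y)$ be the set of conjugacy classes of representations $\rho: \pi_1(Y \setminus \Gamma) \to G$ that send the meridian of each edge with label $j$ into $\cC_j$. Let
\[ L(Y) \subset M(X_-)^- \times M(X_+) \]
be its image under restriction. The adjoint representation of $\rho$ factors through the quotient $\Pi(Y)$ of $\pi_1(Y \setminus \Gamma)$ by the squares of the meridians. We set
\[ T_\rho(Y) = H^1(\Pi(Y);\g) . \]
A cocycle $z$ vanishes on the square of a meridian $\gamma$ exactly when $z(\gamma)$ lies in $\ker(1 + \on{Ad} \rho(\gamma)) = \on{im}(1 - \on{Ad} \rho(\gamma))$, that is, when it is tangent to the conjugacy class. So $T_\rho(Y)$ is the space of solutions of the linearized equations for $M(Y)$ modulo conjugation.

For a surface the same construction gives the tangent space of $M(X)$. The symplectic form is the cup product, evaluated on the fundamental class of $X$ regarded as an orbifold with points of order two. The pair $(Y,\Gamma)$ is also an orbifold, with groups $\Z_2$ along the edges and $\Z_2^2$ at the vertices, and its fundamental group is $\Pi(Y)$. Since $[X_+] - [X_-]$ bounds in this orbifold, the image of $T_\rho(Y)$ in the tangent space of $M(X_-)^- \times M(X_+)$ is isotropic.

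\begin{definition} {\rm (Regular bordisms)}
A bordism $Y$ is {\em regular} if the map $M(Y) \to L(Y)$ is bijective, $L(Y)$ is a Lagrangian submanifold, and restriction maps each $T_\rho(Y)$ isomorphically onto the tangent space of $L(Y)$.
\end{definition}

Both $L(Y)$ and regularity depend only on the homeomorphism type of $(Y,\Gamma)$ relative to the boundary.

\subsection{Correspondences for elementary bordisms}

\begin{lemma} \label{lem:vertex} {\rm (Holonomies at a vertex)}
Suppose that $m_1 + m_2 + m_3 \in \{r,2r\}$, and let $g_i \in \cC_{m_i}$ have subspaces $U_i$. Set $W_i = U_i$ if the sum is $r$ and $W_i = U_i^\perp$ if it is $2r$. Then $g_1g_2g_3 = 1$ if and only if $\C^r$ is the orthogonal direct sum of $W_1,W_2,W_3$. In particular the solutions form a single $G$-orbit.
\end{lemma}

\begin{proof}
By inversion we may assume that the sum is $r$. With $R_i = 1 - 2P_{U_i}$ the equation reads $R_1R_2 = -R_3$. If it holds, then $R_1R_2$ is an involution, so $R_1$ and $R_2$ commute. The $(-1)$-eigenspace of $R_1R_2$ then has dimension $m_1 + m_2 - 2\dim(U_1 \cap U_2)$. It equals $U_3^\perp$, which has dimension $m_1+m_2$. Hence $U_1 \cap U_2 = 0$, so that $U_1 \perp U_2$ and $U_3^\perp = U_1 \oplus U_2$. The converse is immediate.
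\end{proof}

The bundles $\mathfrak{u}(U_i)$ of skew-Hermitian endomorphisms over $\Mfr(X)$ are equivariant, and the center acts trivially on them. So they descend to oriented real bundles on $M(X)$, as does the adjoint bundle $\ad$. We take as background class
\begin{equation} \label{eq:b} b(X) = \sum_i w_2(\mathfrak{u}(U_i)) + \bigl(g + \lfloor D/r \rfloor \bigr) w_2(\ad) . \end{equation}

\begin{proposition} \label{prop:elem} {\rm (Correspondences for elementary bordisms)}
An elementary bordism $Y$ is regular, and $L(Y)$ is a correspondence for the classes \eqref{eq:b}. If $Y$ is contracting, then $L(Y) \to M(X_-)$ is a coisotropic embedding and $L(Y) \to M(X_+)$ is a fiber bundle. The fiber $F$ is a point if there is no event, is $G$ for a critical point of $f$, and is a partial flag variety otherwise. If $Y$ is expanding, the same holds with the ends exchanged.
\end{proposition}

\begin{proof}
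A bordism without events is a product, and $L(Y)$ is the graph of a symplectomorphism preserving \eqref{eq:b}. Expanding bordisms give the transposes of the correspondences of contracting ones, so let $Y$ have a contracting event.

\smallskip \noindent {\em Step 1: Holonomy description.}
Use a gradient-like vector field tangent to the web away from the event. Then $Y$ is a product outside a neighborhood of a curve in $X_-$ avoiding the markings, or of a disk in $X_-$ containing two or three markings. The curve is non-separating because $X_+$ is connected. By van Kampen's theorem, $\pi_1(Y \setminus \Gamma)$ is a quotient of the fundamental group of the punctured surface $X_-$. In suitable standard generators, the representations that extend over $Y$ are those for which a block of consecutive holonomies lies in the following manifold $O$.
\begin{enumerate}
\item[(H)] For a critical point of index two, $O = \{ (A,B) \mid A = 1 \}$.
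\item[(M)] For a maximum on an edge, $O = \{ (g_1,g_2) \mid g_1g_2 = 1\}$. Here we put $W_1 = U_1$, $W_2 = U_2 = U_1^\perp$ and $W_3 = 0$.
\item[(V2)] For a vertex with two edges below it, $O$ consists of the pairs $(g_1,g_2)$ occurring in Lemma \ref{lem:vertex}.
\item[(V3)] For a vertex with three edges below it, $O$ consists of the triples in Lemma \ref{lem:vertex}.
\end{enumerate}
The holonomies on $X_+$ are obtained by deleting the block, except in case (V2), where the block is replaced by $g_1g_2$. Let $C^{\on{fr}} \subset \Mfr(X_-)$ be the product of $O$ with the remaining factors. The resulting map $C^{\on{fr}} \to \Mfr(X_+)$ is an equivariant fiber bundle that intertwines the maps $\mu$. Its fiber $F$ is $G$ in case (H), a Grassmannian in cases (M) and (V2), and a two-step flag variety in case (V3). Its vertical tangent bundle is respectively
\begin{equation} \label{eq:vert} T^v = \ad, \qquad \Hom(W_1,W_2), \qquad \bigoplus_{i<j} \Hom(W_i,W_j) . \end{equation}
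Since $1$ is a regular value of $\mu$ on $\Mfr(X_+)$, it is a regular value on $C^{\on{fr}}$. So $M(Y)$ is a submanifold of $M(X_-)$ that fibers over $M(X_+)$ with fiber $F$. If non-empty it is connected and simply connected.

\smallskip \noindent {\em Step 2: Regularity.}
The linearized equations for $O$ cut out exactly its tangent space. This is clear in case (H). In the other cases a solution is a cocycle of the finite group $\Z_2$ or $\Z_2^2$, hence a coboundary, hence tangent to the orbit $O$. It follows that $T_\rho(Y)$ is the tangent space of $M(Y)$, and so $L(Y)$ is isotropic. In all cases
\[ \dim M(X_-) - \dim M(X_+) = 2 \dim F . \]
For example, in case (V2) with $d_i = \dim W_i$ the difference of the complex dimensions is $d_1(d_2+d_3) + d_2(d_1+d_3) - d_3(d_1+d_2) = 2d_1d_2$. Therefore $L(Y)$ is Lagrangian, and its image in $M(X_-)$ is coisotropic with null distribution $T^v$.

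\smallskip \noindent {\em Step 3: Background classes.}
On $L = L(Y)$ we have $TL \cong TM(X_+) \oplus T^v$ and $TM(X_-) \cong TL \oplus (T^v)^*$, with all summands orientable. So the classes $w_2(TM(X_\pm))$ agree on $L$, and \eqref{eq:relspin}, both for $L$ and for its transpose, becomes
\begin{equation} \label{eq:bdiff} b(X_-) + b(X_+) = w_2(T^v) \quad \text{on } L . \end{equation}
Markings outside the block contribute equally at the two ends. In case (H) the genus drops by one, which proves \eqref{eq:bdiff}. In the other cases write $u_i = w_2(\mathfrak{u}(W_i))$ and $h_{ij} = w_2(\Hom(W_i,W_j))$. Then
\[ u_{ij} := w_2(\mathfrak{u}(W_i \oplus W_j)) = u_i + u_j + h_{ij}, \quad w_2(\ad) = \sum_i u_i + \sum_{i<j} h_{ij} . \]
The left side of \eqref{eq:bdiff} is as follows, where ``sum'' refers to Lemma \ref{lem:vertex}.
\[
\begin{array}{l|c|l}
\text{case} & D(X_-) - D(X_+) & b(X_-) + b(X_+) \\ \hline
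\text{(M)} & r & u_1 + u_2 + w_2(\ad) = h_{12} \\
\text{(V2), sum } r & 0 & u_1 + u_2 + u_{12} = h_{12} \\
\text{(V2), sum } 2r & r & u_{23} + u_{13} + u_3 + w_2(\ad) = h_{12} \\
\text{(V3), sum } r & r & u_1 + u_2 + u_3 + w_2(\ad) = \sum h_{ij} \\
\text{(V3), sum } 2r & 2r & u_{23} + u_{13} + u_{12} = \sum h_{ij}
\end{array}
\]
In each case this is $w_2(T^v)$, by \eqref{eq:vert}.
\end{proof}

\subsection{Invariance under Cerf moves}

\begin{lemma} \label{lem:regular} {\rm (Embedded composition is intrinsic)}
Let $Y = Y_1 \cup_X Y_2$ with $Y_1,Y_2$ regular. Then $L(Y) = L(Y_1) \circ L(Y_2)$, and this composition is embedded if and only if $Y$ is regular.
\end{lemma}

\begin{proof}
By van Kampen's theorem, representations and cocycles on $Y$ are pairs of representations and cocycles on $Y_1,Y_2$ that agree on $X$. Representations on $X$ have central stabilizer and $H^0(\Pi(X);\g) = 0$. Hence
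\begin{align*} M(Y) &= L(Y_1) \times_{M(X)} L(Y_2), \\ T_\rho(Y) &= TL(Y_1) \times_{TM(X)} TL(Y_2) . \end{align*}
The second fiber product has dimension $\frac12(\dim M(X_-) + \dim M(X_+))$ exactly when the first is transverse at $\rho$. So if $Y$ is regular, the fiber product is transverse, and its projection to the ends is an injective immersion of a compact manifold. Conversely, if the composition is embedded then its image is Lagrangian, and the two identities show that $Y$ is regular.
\end{proof}

\begin{lemma} \label{lem:easy} {\rm (Compositions that are always embedded)}
Let $Y_1,Y_2$ be composable elementary bordisms. If $Y_1$ is contracting or $Y_2$ is expanding, then $Y_1 \cup Y_2$ is regular and $L(Y_1 \cup Y_2)$ is a correspondence.
\end{lemma}

\begin{proof}
Suppose that $Y_1$ is contracting; the other case is symmetric. The fiber product is transverse because $L(Y_1) \to M(X)$ is a submersion. It embeds into $M(X_-) \times M(X_+)$ because $L(Y_1) \to M(X_-)$ is an embedding. It is a bundle over $L(Y_2)$ with connected, simply connected fiber, so it is empty or connected and simply connected. Finally its tangent bundle is stably $TL(Y_1) + TL(Y_2) - TM(X)$, so it inherits \eqref{eq:relspin}.
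\end{proof}

\begin{theorem} \label{thm:symp} {\rm (Symplectic-valued field theory)}
The sequences of correspondences associated to two Cerf decompositions of a morphism of $\Web(r)$ are related by compositions as in Theorem \ref{thm:input} {\rm (2)}, their inverses, and insertion or removal of diagonals.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:cerf}. Compatible homeomorphisms of the pieces amount to inserting the graph of a symplectomorphism and its inverse at each cut, and composing them with the neighboring correspondences.

In a cancellation, $Y_1 \cup Y_2$ is homeomorphic to an elementary bordism. It is therefore regular by Proposition \ref{prop:elem}. By Lemma \ref{lem:regular} the composition $L(Y_1) \circ L(Y_2)$ is embedded and equals the correspondence of that elementary bordism.

In a reversal, Lemma \ref{lem:easy} applies to at least one of the pairs $(Y_1,Y_2)$ and $(Y_1',Y_2')$: if $Y_1$ is not contracting, then $Y_2'$ is expanding. So the common union $Y$ is regular and $L(Y)$ is a correspondence. By Lemma \ref{lem:regular} both compositions are embedded and equal to $L(Y)$.
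\end{proof}

\section{Disk invariants of the correspondences} \label{sec:disk}

In this section we reduce the disk invariants to Gromov-Witten invariants of Chern number one, and compute these from spaces of extensions. Cohomology has rational coefficients unless stated otherwise.

\subsection{Subbundles of stable bundles}

Choose a complex structure on $X$, and let $\cX$ be the orbifold curve with points of order two at the markings. For a bundle $E$ on $\cX$ let $E^-_{x_i}$ be the $(-1)$-eigenspace of the isotropy group. Bundles on $\cX$ are the same as parabolic bundles with weights $0$ and $1/2$. These are bundles $E_0$ on the underlying curve with subspaces of dimension $\dim E^-_{x_i}$ in the fibers at the $x_i$, and
\[ \deg E = \deg E_0 + \tfrac12 \sum_i \dim E^-_{x_i} . \]
The theorem of Mehta and Seshadri \cite{ms,biquard} identifies $M(X)$ with the moduli space of stable bundles of rank $r$ on $\cX$ with $\dim E^-_{x_i} = m_i$ and fixed determinant $\Lambda$ of degree $D/2$. The symplectic form is K\"ahler, and $U_i$ corresponds to $E^-_{x_i}$. (The opposite sign convention for the degree is related to this one by duality, which does not affect \eqref{eq:b}.) Whenever the rank and twice the degree are coprime, the moduli space of stable bundles on $\cX$ is smooth and projective and has a universal bundle; see \cite{by}.

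For a bundle $\cH$ on $S \times \cX$, the Grothendieck-Riemann-Roch theorem for the underlying bundle gives the following formula for the derived direct image on $S$:
\begin{equation} \label{eq:grr}
\ch(R\Gamma \cH) = \ch(\cH)/[\cX] + (1-g) \ch(\cH_p) - \tfrac12 \sum_i \ch(\cH^-_{x_i}) .
\end{equation}
Here $p$ is an unmarked point. Let $\cE$ be a universal bundle on $M(X) \times \cX$. We have $TM(X) = -R\Gamma \End_0 \cE$, and the bundles $(\End \cE)_p$ and $(\End \cE)^-_{x_i}$ are self-dual. Hence
\begin{equation} \label{eq:c1} c_1(M(X)) = - \ch_2(\End \cE)/[\cX] . \end{equation}

For a coherent sheaf $F$ on $\cX$ put
\[ \nu(F) = D \rk F - 2r \deg F \in \Z . \]
This is additive, and $\nu(F)/\rk F$ is a decreasing function of the slope. By coprimality $\nu(F) \ne 0$ if $0 < \rk F < r$. A bundle $E$ of rank $r$ and degree $D/2$ is stable exactly when $\nu(F) \ge 1$ for all proper non-zero subbundles. If $\nu(F) = 1$, then $F$ has rank $r_1$ and degree $D_1/2$ by \eqref{eq:farey}, and the numbers $a_i = \dim F^-_{x_i}$ form a type. We say that $F$ {\em has type} $a$. Its underlying bundle has degree $-k(a)$.

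For a type $a$ let $S_a$ be the moduli space of pairs $(E_1,E_2)$ of stable bundles of ranks $r_1,r_2$, with $\nu(E_1) = 1 = -\nu(E_2)$, with $(-1)$-eigenspaces of dimensions $a_i,a_i'$, and with $\det E_1 \otimes \det E_2 \cong \Lambda$. It is smooth and projective, possibly empty, with universal bundles $\cE_1,\cE_2$. By stability $\Hom(E_2,E_1) = 0$, so the spaces $\Ext^1(E_2,E_1)$ form a vector bundle $\cV_a$ over $S_a$. Since $E_2^* \otimes E_1$ has degree $-1/2$, by \eqref{eq:grr} the rank of $\cV_a$ is
\begin{equation} \label{eq:e}
\begin{gathered} e_g(a) = (g-1) r_1r_2 + \tfrac12 \Bigl( 1 + \sum_i \kappa_i \Bigr), \\ \kappa_i := a_i(r_2 - a_i') + a_i'(r_1 - a_i) . \end{gathered}
\end{equation}
Similarly $-\chi(E_1,E_2) = e_g(a) - 1$. Since $0 < m_i < r$, we have $\kappa_i \ge r_1$ if $a_i \in \{0,r_1\}$ and $\kappa_i \ge r_2$ otherwise. In particular
\begin{equation} \label{eq:bounds} \kappa_i \ge \min(r_1,r_2), \qquad e_g(a) \ge g \quad \text{for } g \ge 1 . \end{equation}

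Let $\pi: P_a \to S_a$ be the bundle of lines in $\cV_a$, and let $h = c_1(\cO(1))$. Over $P_a \times \cX$ there is a universal extension
\begin{equation} \label{eq:univ} 0 \to \cE_1 \otimes \cO(1) \to \cE' \to \cE_2 \to 0 . \end{equation}

\begin{lemma} \label{lem:ext} {\rm (Spaces of extensions)}
The family \eqref{eq:univ} defines a morphism $\psi: P_a \to M(X)$ whose fiber over $E$ is in bijection with the set of subbundles of $E$ of type $a$. If $P_a$ is non-empty then $\dim_\C P_a = \dim_\C M(X) + 1 - e_g(a)$. Moreover
\begin{equation} \label{eq:theta} \psi^* c_1(M(X)) = h + \pi^* \theta, \quad \theta := -\ch_2(\End(\cE_1 \oplus \cE_2))/[\cX] . \end{equation}
\end{lemma}

\begin{proof}
Let $E$ be a non-split extension of $E_2$ by $E_1$, with $(E_1,E_2) \in S_a$. Let $F \subset E$ be a proper non-zero subbundle, $F_1 = F \cap E_1$, and $F_2$ its image in $E_2$. By stability of $E_1$ we have $\nu(F_1) \ge 1$ unless $F_1 = 0$. By stability of $E_2$ we have $\nu(F_2) > -1$ unless $F_2 = E_2$. If $F_2 = E_2$ then $F_1 \ne 0$, as the extension does not split. So $\nu(F) \ge 0$ in all cases, and $E$ is stable.

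Conversely let $E_1$ be a subbundle of type $a$ of a stable bundle $E$. A proper non-zero subbundle $F \subset E_1$ has $\nu(F)/\rk F \ge 1/\rk F > 1/r_1$, so $E_1$ is stable. Dually $E/E_1$ is stable, and the extension does not split. Since stable bundles are simple, the pair $(E,E_1)$ determines and is determined by a point of $P_a$.

The dimension formula follows from
\begin{align*} \dim_\C M(X) &= 1 - g - \chi(E,E), \\ \dim_\C S_a &= 2 - g - \chi(E_1,E_1) - \chi(E_2,E_2) . \end{align*}
For \eqref{eq:theta} we use \eqref{eq:c1}. Twisting $\cE_2^* \otimes \cE_1$ by $\cO(1)$ changes $\ch_2/[\cX]$ by $h \deg(E_2^* \otimes E_1) = -h/2$, and the dual summand contributes the same amount.
\end{proof}

Suppose that $M(X)$ is non-empty, and let $N(a)$ be the number of subbundles of type $a$ in a generic $E \in M(X)$. By Lemma \ref{lem:ext}, $N(a)$ is the degree of $\psi$ if $e_g(a) = 1$, and is zero otherwise. The next proof shows that this agrees with the notation of Theorem \ref{thm:delta} in genus zero.

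\begin{proposition} \label{prop:count} {\rm (The shift as a count of subbundles)}
If $M(X)$ is non-empty, the function of Theorem \ref{thm:delta} satisfies
\[ \delta(X) = - \sum_a s_g(a) N(a) . \]
It vanishes if $g = 0$ and $n \ge 2r$.
\end{proposition}

\begin{proof}
For $g \ge 2$ no type has $e_g(a) = 1$, by \eqref{eq:bounds}. In the remaining cases we use that the stack of parabolic bundles with given rank, determinant and multiplicities is irreducible. So a generic stable bundle satisfies any given non-empty open condition. Note that the underlying bundle $E_0$ has degree zero.

Let $g = 1$. The equation $e_1(a) = 1$ means $\sum_i \kappa_i = 1$. This forces $n = 1$ and $r_1 \in \{1,r-1\}$, and hence $m_1 = r_1$ by \eqref{eq:farey}. If $m_1 = 1$ then $D_1 = a_1 = 0$ and $s_1(a) = (-1)^{r-1}$. If $m_1 = r-1$ then $D_1 = a_1 = r-2$ and $s_1(a) = -1$. In both cases $k(a) = 0$. Generically $E_0$ is a sum of $r$ distinct line bundles of degree zero, and the parabolic subspace is in general position with respect to them. The subbundles of rank $r_1$ and degree zero are the $r$ sums of $r_1$ of these line bundles, and each meets the parabolic subspace in dimension $a_1$. So $N(a) = r$.

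Let $g = 0$. Generically $E_0$ is trivial and the parabolic subspaces $U_i \subset \C^r$ are general. A subbundle of type $a$ is a map $\varphi: \P^1 \to \Gr(r_1,\C^r)$ of degree $k(a)$ with
\[ \dim (\varphi(x_i) \cap U_i) \ge a_i, \quad i = 1,\ldots,n . \]
Here equality is automatic, since otherwise the subbundle would have $\nu \le 1-r$. The $i$-th condition defines a Schubert variety with class $\sigma^i$. Using $\kappa_i = 2a_i(r_2 - a_i') + r_1m_i - ra_i$ and \eqref{eq:farey}, we find
\[ e_0(a) - 1 = \sum_i a_i(r_2 - a_i') - r_1r_2 - r k(a) . \]
So if $e_0(a) \ne 1$, the coefficient in Theorem \ref{thm:delta} vanishes by degree. If $e_0(a) = 1$, that coefficient is the number of maps of degree $k(a)$ sending the fixed points $x_i$ into general translates of the Schubert varieties \cite{bertram}, which is $N(a)$. Finally, $e_0(a) = 1$ implies $n \min(r_1,r_2) \le 2r_1r_2 + 1$ by \eqref{eq:e} and \eqref{eq:bounds}, and so $n \le 2r-1$.
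\end{proof}

\subsection{Spheres of Chern number one}

A {\em line} in $M(X)$ is a holomorphic sphere of Chern number one, up to parametrization. The following proof carries the degree formula of Sun \cite{sun} over to orbifold curves.

\begin{proposition} \label{prop:lines} {\rm (Classification of lines)}
Let $g \ge 1$. Every line in $M(X)$ is regular, and is the image under $\psi$ of a unique projective line in a fiber of $P_a \to S_a$, for a unique type $a$. On its class $A$ we have $(-1)^{\langle b(X),A \rangle} = s_g(a)$.
\end{proposition}

\begin{proof}
Since $g \ge 1$ we may write $\cX = [\Sigma/\Theta]$ for a smooth curve $\Sigma$ and a finite group $\Theta$. A map $\varphi: \P^1 \to M(X)$ gives an equivariant bundle $\cE$ on $\Sigma \times \P^1$. Let $\on{pr}$ be the projection to $\Sigma$. The Harder-Narasimhan filtration on the generic fiber of $\on{pr}$ extends to a canonical, hence invariant, filtration by saturated subsheaves
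\[ 0 = \cF_0 \subset \ldots \subset \cF_l = \cE, \quad \cF_j/\cF_{j-1} = \cG_j \otimes \cO_{\P^1}(n_j), \quad n_1 > \ldots > n_l . \]
Here $\cG_j$ is torsion-free and trivial on the generic fiber.

For $\cG = \cG_j$ the sheaf $\on{pr}_* \cG(-1)$ is torsion-free of rank zero, hence zero. By Riemann-Roch, $R^1\on{pr}_* \cG(-1)$ is a torsion sheaf of length $c_2(\cG)$. It is equivariant, and stabilizers in $\Theta$ have order at most two. Therefore
\begin{equation} \label{eq:c2} c_2(\cG) = 0 \quad \text{or} \quad c_2(\cG) \ge |\Theta|/2 . \end{equation}
In the first case $R\on{pr}_* \cG(-1) = 0$, and the resolution of the diagonal of $\P^1$ shows that $\cG$ is pulled back from a bundle on $\Sigma$.

Let $\rho_j,d_j$ be the rank and degree of $\cG_j$ on a generic curve $\Sigma \times \{z\}$, and let $d = \sum d_j = |\Theta| D/2$. Then $c_1(\cE)^2 = 2d \sum n_j \rho_j$ and $\ch_2(\cE) = \sum (n_jd_j - c_2(\cG_j))$. By \eqref{eq:c1} the Chern number of $\varphi$ is $(c_1(\cE)^2 - 2r \ch_2(\cE))/|\Theta|$. Summation by parts gives
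\begin{equation} \label{eq:sun} \deg \varphi^* TM(X) = \frac{2r}{|\Theta|} \sum_{j=1}^l c_2(\cG_j) + \sum_{j=1}^{l-1} (n_j - n_{j+1}) \nu(\cF_j) , \end{equation}
where $\nu(\cF_j)$ is computed on a generic $\cX \times \{z\}$. By stability $\nu(\cF_j) \ge 1$ for $0 < j < l$, and by \eqref{eq:c2} the first term is zero or at least $r$.

So if $\varphi$ is a line, then all $c_2(\cG_j)$ vanish, $l = 2$, $n_1 - n_2 = 1$ and $\nu(\cF_1) = 1$. After a twist, $\cE$ is an extension of $E_2 \boxtimes \cO$ by $E_1 \boxtimes \cO(1)$, and $(E_1,E_2)$ lies in some $S_a$ by Lemma \ref{lem:ext}. The extension class in $\Ext^1(E_2,E_1) \otimes H^0(\cO(1))$ vanishes nowhere on $\P^1$, so it defines a projective line in $\P(\Ext^1(E_2,E_1))$. This line is determined by $\varphi$ because the filtration is canonical. Conversely such a line has Chern number one by \eqref{eq:theta}.

The bundle $\End \cE$ is filtered by exterior products of bundles on $\cX$ with $\cO(j)$, $j \in \{-1,0,1\}$. By the K\"unneth formula
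\[ H^1(\P^1,\varphi^* TM(X)) = H^2(\cX \times \P^1, \End_0 \cE) = 0 , \]
which is regularity. Finally, on the line $\mathfrak{u}(U_i)$ is the sum of a trivial bundle and $a_ia_i'$ copies of $\cO(1)$, and $\ad$ is the sum of a trivial bundle and $r_1r_2$ copies. This gives the sign.
\end{proof}

Let $*_b$ be the small quantum product with background class $b$, in which a sphere of class $A$ has weight $(-1)^{\langle b,A \rangle}$. Let $Q$ be the degree-preserving part of the operator $c_1(M) *_b$. By the divisor axiom, $\int_M Q(u) \, v$ is the weighted two-point invariant of spheres of Chern number one. By Proposition \ref{prop:lines}, the space of lines in $M(X)$ with two marked points maps with degree one onto the union of the spaces $P_a \times_{S_a} P_a$ with $e_g(a) \ge 2$. Hence, for $g \ge 1$,
\begin{equation} \label{eq:Q}
\int_{M(X)} Q(u) \, v = \sum_{a : \, e_g(a) \ge 2} s_g(a) \int_{S_a} (\pi_* \psi^* u) \, (\pi_* \psi^* v) .
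\end{equation}
Since $\pi_*$ lowers degrees by $2e_g(a) - 2 \ge 2g-2$, it follows that
\begin{equation} \label{eq:vanish} Q(u) = 0 \quad \text{if } \deg u < 2g-2 . \end{equation}

The link with disks is the theorem of Auroux, Kontsevich and Seidel, in the following form. If $L$ is a compact, connected, oriented, monotone Lagrangian in a compact monotone manifold $M$, with a relative spin structure with background class $b$, then
\begin{equation} \label{eq:aks} c_1(M) *_b \PD[L] = w(L) \PD[L] . \end{equation}
Indeed $c_1(M)$ acts on $HF(L,L)$ as $w(L)$, and the open-closed map is a module homomorphism sending the unit to $\PD[L]$. See \cite[Section 6]{auroux}, \cite[Section 2]{sheridan} and \cite{bc}, and for the role of the background class \cite[Chapter 8]{fooo} and \cite[Section 2.2]{smith}.

\begin{lemma} \label{lem:eigen} {\rm (Disk invariants as eigenvalues)}
Let $Y$ be an expanding elementary bordism with $L = L(Y)$ non-empty, and let $C \subset M(X_+)$ be the image of $L$. Then $Q(\PD[C]) = w(L) \PD[C]$.
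\end{lemma}

\begin{proof}
A sphere of Chern number one in $M(X_-)^- \times M(X_+)$ is constant in one factor. So the degree-preserving part of \eqref{eq:aks} reads
\[ (Q^- \otimes 1 + 1 \otimes Q) \PD[L] = w(L) \PD[L] , \]
where $Q^-$ is the operator of the first factor. Integrate over the first factor. This sends $\PD[L]$ to $\pm \PD[C]$. It kills the first summand, because two-point invariants of non-constant spheres with an insertion of the unit vanish.
\end{proof}

\subsection{Disk invariants of handles}

\begin{proposition} \label{prop:handle} {\rm (Disk invariant of a handle)}
Suppose that $M(X)$ is non-empty, and let $Y$ be the elementary bordism from $X$ to $X^+$ that attaches a one-handle. Then $w(L(Y)) = -\delta(X)$.
\end{proposition}

\begin{proof}
Objects associated to the surface $X^+$ of genus $g+1$ carry a superscript $+$. The two surfaces have the same types. Write $M = M(X)$ and $d = \dim_\C M$, and let $A,B$ be the holonomies along standard loops $\alpha,\beta$ on the new handle, based at $p$, so that $C = \{ A = 1 \}$.

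\smallskip \noindent {\em Step 1: Classes of the handle.}
Let $H = S(U(r_1) \times U(r_2))$. In the Mehta-Seshadri theorem we may take the central curvature to be supported in a small disk away from the standard loops. We may also choose the determinant so that it has trivial holonomy along the standard loops on the handles. Then $S_a^+$ has a holonomy description like that of $M^+$, with the handle holonomies in $H$. The loci $A = B = 1$ in $M^+$ and $S_a^+$ are $M$ and $S_a$.

Let $(K,Z^+,Z)$ be either $(G,M^+,M)$ or $(H,S_a^+,S_a)$, and orient the Lie algebra $\mathfrak{k}$ of $K$. The holonomies $A,B$ are sections of a bundle of groups over $Z^+$ with fiber $K$. Let
\[ \lambda_A^K, \lambda_B^K \in H^{\dim K}(Z^+) \]
be the pullbacks of the Thom class of the identity section. The commutator has vanishing derivative at $A = B = 1$. So along $Z$ the tangent bundle of $Z^+$ is the symplectic direct sum of $TZ$ and $H^1(T^2;\mathfrak{k}) = \mathfrak{k} \oplus \mathfrak{k}$, and the derivative of $(A,B)$ is the projection to the second summand. We orient $\beta$ so that the symplectic form on this summand is a positive multiple of $\sum_j dA_j \wedge dB_j$ in orthonormal coordinates. Comparing the symplectic orientation with the product orientation gives, for any class $v$,
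\begin{equation} \label{eq:thaddeus} \int_{Z^+} \lambda_A^K \lambda_B^K \, v = \epsilon_K \int_Z v|_Z, \qquad \epsilon_K = (-1)^{\dim K (\dim K - 1)/2} . \end{equation}
Since $\dim G - \dim H = 2r_1r_2$, we have
\begin{equation} \label{eq:signs} s_{g+1}(a) \, \epsilon_H = s_g(a) \, \epsilon_G . \end{equation}
By the proof of Proposition \ref{prop:elem} the equation $A = 1$ is transverse on $M^+$, so $\PD[C] = \pm \lambda_A^G$.

\smallskip \noindent {\em Step 2: Pullback to the extensions.}
The class $\lambda_A^G$ can be computed from the holonomy of any family of unitary connections along $\alpha$ in the universal bundle that induce the given connection on the determinant, since such families form an affine space. Over $P_a^+$ we split \eqref{eq:univ} smoothly and use the direct sum of the connections on $\cE_1^+$ and $\cE_2^+$. The holonomy then lies in the subbundle of groups with fiber $H$. Along the identity section, the normal bundle of this subbundle is $\cW \otimes \cO(1)$, where
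\[ \cW = \Hom(\cE_2^+,\cE_1^+)_p . \]
Orient $\g/\mathfrak{h}$ by this complex structure, compatibly with the orientations of $\g$ and $\mathfrak{h}$. Restricting the Thom class gives
\[ \psi^* \lambda_A^G = \eta \, \pi^* \lambda_A^H, \quad \psi^* \lambda_B^G = \eta \, \pi^* \lambda_B^H, \quad \eta := \sum_j \pi^* c_j(\cW) \, h^{r_1r_2 - j} . \]
Now apply \eqref{eq:Q} on $M^+$ to $u = \lambda_A^G$ and $v = \lambda_B^G \, c_1(M^+)^d$. The class $c_1(M^+)$ restricts to $c_1(M)$, since both are the same multiple of the symplectic class. By Lemma \ref{lem:eigen} and \eqref{eq:theta}, \eqref{eq:thaddeus}, \eqref{eq:signs}, we obtain
\begin{equation} \label{eq:main}
w(L(Y)) \int_M c_1(M)^d = \sum_{a : \, e_{g+1}(a) \ge 2} s_g(a) \int_{S_a} \pi_*(\eta) \; \pi_* \bigl( \eta \, (h + \pi^* \theta^+)^d \bigr) .
\end{equation}
Here $\pi_*$ is integration over the fibers of $P_a^+ \to S_a^+$, followed by restriction to $S_a$.

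\smallskip \noindent {\em Step 3: Integration over the fibers.}
Fix a type with $S_a$ non-empty and let $e = e_g(a)$. Then $e \ge 0$, as it is the rank of $\cV_a$. Over $S_a \subset S_a^+$ the connections are pulled back from $X$ under the map that collapses the handle. So there $\cE_1^+,\cE_2^+$ are topologically the pullbacks of $\cE_1,\cE_2$, up to twists by line bundles on $S_a$. Such twists multiply $\cV_a^+$ and $\cW$ by the same line bundle and $\cO(1)$ by its inverse. They do not change $\eta$ or $h + \pi^* \theta^+$, so we may ignore them. Then \eqref{eq:theta} and \eqref{eq:grr} give
\[ \theta^+ = \theta, \qquad \ch(\cV_a^+) = \ch(\cV_a) + \ch(\cW) \quad \text{on } S_a . \]
The bundle $\cV_a^+$ has rank $e + r_1r_2$, so $\pi_* h^{e + r_1r_2 - 1 + j} = [c(\cV_a^+)^{-1}]_j$, where the subscript denotes the part of degree $2j$. Hence for all $l \ge 0$
\begin{equation} \label{eq:segre} \pi_*(\eta \, h^l) = \bigl[ c(\cW) \, c(\cV_a^+)^{-1} \bigr]_{l+1-e} = \bigl[ c(\cV_a)^{-1} \bigr]_{l+1-e} . \end{equation}
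If $e \ge 2$ then $\pi_*(\eta) = 0$ because its degree is negative. If $e = 0$ then $\pi_*(\eta) = 0$ because $\cV_a = 0$.

Every type with $e = 1$ occurs in the sum \eqref{eq:main}. For such a type $\pi_*(\eta) = 1$, and $P_a = S_a$ with $\cO(1) = \cV_a^*$. By \eqref{eq:segre} and \eqref{eq:theta} for the surface $X$,
\[ \pi_* \bigl( \eta \, (h + \pi^* \theta^+)^d \bigr) = (\theta - c_1(\cV_a))^d = \psi^* c_1(M)^d . \]
Its integral over $S_a$ is $N(a) \int_M c_1(M)^d$. Since $\int_M c_1(M)^d > 0$, equation \eqref{eq:main} gives $w(L(Y)) = \sum_a s_g(a) N(a)$. This is $-\delta(X)$ by Proposition \ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
The vanishing for $n \ge 2r$ is part of Proposition \ref{prop:count}. For an elementary bordism $Y$ with $L(Y)$ non-empty, we must show that
\[ \Delta(Y) := w(L(Y)) - \delta(X_+) + \delta(X_-) \]
vanishes. By Theorem \ref{thm:input} (3) we may assume that $Y$ has an expanding event.

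Suppose that $Y$ attaches a handle. Then $X_+$ has positive genus. It is not a torus with one marking, since the sphere with one marking has empty moduli space. So $\delta(X_+) = 0$, and $\Delta(Y) = 0$ by Proposition \ref{prop:handle}.

Suppose that the event lies on the web. Let $Y^+$ be the elementary bordism obtained by adding a handle to all level sets of $Y$, away from the web and the event. Attaching a handle and then $Y^+$ gives the same bordism as attaching $Y$ and then a handle. All four pieces are expanding, so by Lemmas \ref{lem:regular} and \ref{lem:easy} both compositions are embedded, with the same non-empty composite. Additivity of disk invariants and the case of handles give $\Delta(Y) = \Delta(Y^+)$.

We may therefore assume that $2g - 2 > r^2$, so that $\delta(X_\pm) = 0$. The coisotropic $C \subset M(X_+)$ has codimension $\dim F < r^2$, and so $Q(\PD[C]) = 0$ by \eqref{eq:vanish}. Its normal bundle is dual to $T^v$, so $\PD[C]$ evaluates on a fiber $F$ to $\pm \chi(F)$. This is non-zero because $F$ is a partial flag variety. Lemma \ref{lem:eigen} now gives $w(L(Y)) = 0$.
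\end{proof}

\begin{example} {\rm (Lagrangian spheres in del Pezzo surfaces)}
The following cases give independent checks of the formula and its signs. In both, $g = 0$.
\begin{enumerate}
\item Let $r = 2$ and $n = 3$. There are four types, each with $N(a) = 1$ and $s_0(a) = -1$, so $\delta = 4$. For $n = 5$ both $\delta$ and $b$ vanish. So the cup defines a Lagrangian sphere with disk invariant $-4$, in agreement with \cite{wo:tlag} and \cite[Remark 5.2]{ww:tangles}.
\item Let $r = 3$. For indices $(1,1,1,2)$ the moduli space is a point. The types that contribute are $(1,1,1,2)$ with sign $+1$, and $(0,1,1,1)$, $(1,0,1,1)$, $(1,1,0,1)$ with sign $-1$, so $\delta = 2$. For indices $(1,1,1,1,1)$ only $a = (1,1,1,1,1)$ contributes, and $\delta = -1$, $b = 0$. So a vertex defines a Lagrangian sphere $L$ with disk invariant $-3$. Here the moduli space is the del Pezzo surface of degree five. Summing over its ten lines $E$ gives $\int Q(\PD[L]) \PD[L] = \sum_E (E \cdot L)^2 = 6$, which is indeed $-3 \, L \cdot L$.
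\end{enumerate}
\end{example}

\section{Floer field theory for webs} \label{sec:fft}

\subsection{Definition of the theory}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equip $M(X)$ with the background class \eqref{eq:b}. If a correspondence $L(Y)$ is empty, assign to it the disk invariant $\delta(X_+) - \delta(X_-)$. By Proposition \ref{prop:elem} and Theorems \ref{thm:delta} and \ref{thm:input}, every elementary bordism then defines a functor
\[ \Phi(L(Y)) : \GFuk(M(X_-),w+\delta(X_-)) \to \GFuk(M(X_+),w+\delta(X_+)) , \]
up to homotopy and shift. To a general morphism assign the composite of the functors of the pieces of a Cerf decomposition. By Theorems \ref{thm:symp} and \ref{thm:input} the result does not depend on the decomposition. A product bordism gives the diagonal and hence the identity. Cerf decompositions of two composable morphisms concatenate to a Cerf decomposition of the composite, so composition is preserved.
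\end{proof}

\begin{remark} \label{rem:compare} {\rm (Comparison with the theory for cylinders)}
For oriented tangles each marking has a sign. The background class used in \cite{ww:tangles} is the sum of $w_2(\Hom(U_i,U_i^\perp))$ over the set $I$ of markings of one sign. Fix a genus $g_0$ and put
\[ b'(X) = \sum_{i \in I} w_2(\Hom(U_i,U_i^\perp)) + (g - g_0) w_2(\ad) . \]
The two ends of a cap have opposite signs, so $b'$ satisfies \eqref{eq:bdiff} in cases (H) and (M). On a line of type $a$ it has sign
\[ s_g'(a) = (-1)^{\sum_{i \in I} \kappa_i + (g - g_0) r_1r_2} , \]
and $s'_{g+1} = (-1)^{r_1r_2} s'_g$. These are the only properties of the background class that we used. Hence Theorem \ref{thm:main} holds for oriented tangles in arbitrary connected bordisms with the classes $b'$ and the function $\delta'(X) = -\sum_a s_g'(a) N(a)$. For tangles in a cylinder of genus $g_0$ the correspondences and background classes are exactly those of \cite{ww:tangles}. So $\delta'$ is an explicit choice of the function in \cite[Theorem 1.1]{ww:tangles}. In particular that function can be taken to be zero in genus at least two.
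\end{remark}

Invariants of closed three-manifolds are obtained by the connected sum device used in \cite[Section 5.1]{ww:tangles} for links in the three-sphere. Let $X_0$ be the sphere with $r+1$ markings of index one; as explained there, $M(X_0)$ is a point.

\begin{corollary} {\rm (Floer cohomology of webs in closed three-manifolds)}
Let $\Gamma$ be a web in a closed, connected, oriented three-manifold $Y$. The sequence of correspondences of a Cerf decomposition of $(Y,\Gamma) \# ([0,1] \times X_0)$ has a quilted Floer cohomology over $\Z$. Up to isomorphism and shift of the $\Z_2$-grading, it depends only on $r$ and the oriented diffeomorphism and isotopy class of $(Y,\Gamma)$.
\end{corollary}

\begin{proof}
The connected sum is formed away from the webs. Their complements are connected, so it is a well-defined endomorphism of $X_0$ in $\Web(r)$. Its total disk invariant is $\delta(X_0) - \delta(X_0) = 0$. Now apply Theorem \ref{thm:symp} and Theorem \ref{thm:input} (4).
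\end{proof}

\subsection{Application to quantum cohomology}

Consider the operator
\[ K_X = \bigl( c_1(M(X)) *_{b(X)} \, \cdot \, \bigr) - \delta(X) \quad \text{on } H^*(M(X);\Q) . \]

\begin{corollary} {\rm (Nested spectra)}
Let $X'$ be obtained from $X$ by an expanding elementary bordism $Y$, that is, by adding a handle, a cup, or a vertex with at least two outgoing edges. Then there is an injective linear map
\[ \phi: H^*(M(X);\Q) \to H^*(M(X');\Q), \qquad K_{X'} \circ \phi = \phi \circ K_X . \]
In particular the characteristic polynomial of $K_X$ divides that of $K_{X'}$.
\end{corollary}

\begin{proof}
We may assume that $M(X)$ is non-empty. Let $\on{pr}: L(Y) \to M(X)$ be the fibration and $\iota: L(Y) \to M(X')$ the embedding, and let $\phi = \iota_* \on{pr}^*$. Let $c^-,c,c'$ denote quantum multiplication by the first Chern class on $M(X)^-$, $M(X)$ and $M(X')$, with the background classes occurring in \eqref{eq:relspin}.

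The diagonal has disk invariant zero. By \eqref{eq:aks} and the K\"unneth formula, its Poincar\'e dual is annihilated by $c^- \otimes 1 + 1 \otimes c$. The class $\PD[L(Y)]$ is obtained from that of the diagonal by applying $1 \otimes \phi$, up to signs that depend only on parity and so commute with our operators. Hence \eqref{eq:aks} for $L(Y)$ reads
\[ c' \circ \phi - \phi \circ c = w(L(Y)) \, \phi = (\delta(X') - \delta(X)) \, \phi , \]
which is the claimed relation.

If the event lies on the web, then $\on{pr}_* \iota^* \phi$ is multiplication by $\pm \chi(F) \ne 0$. For a handle, the coisotropics $\{A = 1\}$ and $\{B = 1\}$ meet transversally in $M(X)$. So restricting to $\{B = 1\}$ and integrating over its fibers is a left inverse to $\phi$, up to sign in each degree. In both cases $\phi$ is injective.
\end{proof}

\end{document}
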